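\documentclass[aps,amsfonts,amsmath,amssymb,prd,preprint,nofootinbib]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Sharp thresholds for the quantum instability of an oscillating universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a closed oscillating Friedmann universe has a stationary quantum state, treating the scale factor semiclassically and a scalar field, or the gravitons, as a perturbation. Damour and Vilenkin argued, from a Gaussian ansatz and numerical examples, that such states are generally absent. We prove this for arbitrary normalizable states, and show that the exceptions are governed by the conformal duration $L$ of the expansion phase. If $L<\pi/2$, no equation of state admits a stationary state. If regularity at small radius is also required, the same is true for $L<\pi$. Both bounds are sharp: for every larger $L$ we construct smooth models, obeying the weak energy condition, in which a stationary state does exist. Two standard oscillating models lie exactly at the thresholds, and in them every mode fails, for all values of the parameters.
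\end{abstract}

\maketitle

\section{Introduction}

A closed universe that oscillates between two radii $a_1$ and $a_2$ is one of the simplest candidates for a cosmology without a beginning. Many classical solutions of this kind are known \cite{Dabrowski}. The best studied is the simple harmonic universe (SHU) of Ref.~\cite{SHU}, supported by a negative cosmological constant and by matter with $w=-2/3$.

Whether such a universe can persist in quantum theory is less clear. The oscillation may amplify field modes by parametric resonance, although this can be avoided for suitable parameters \cite{Graham2}. The universe may also tunnel to zero size \cite{DL,MV1}. The effect of Casimir energy on this decay was examined in Refs.~\cite{Graham2,MV2} and, recently, in Ref.~\cite{Labrana}.

A third obstruction was found by Damour and Vilenkin (DV) \cite{DV}. They considered a massive scalar field whose wave function is Gaussian in each mode. Normalizability throughout the forbidden region $a>a_2$ fixes the width of the Gaussian at $a_2$. Periodicity in the allowed region fixes it a second time. DV found in examples, with the help of numerical solutions, that the two values differ, and concluded that stationary states generally do not exist. Their analysis leaves open whether a non-Gaussian state could evade the obstruction, and whether the two widths could agree for some equation of state.

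We answer both questions here, in the same semiclassical approximation, for conformally and minimally coupled massive scalars and for gravitons. We first show that any stationary state, Gaussian or not, forces the matching conditions of DV to hold for every mode. We then prove that generically no mode satisfies them. Our main result concerns the exceptions. Let $L$ be the conformal time taken to expand from $a_1$ to $a_2$. {\it There is no stationary state in any model with $L<\pi/2$, and none that is also regular at small $a$ in any model with $L<\pi$. For every $L$ above either threshold there are smooth models in which a state of the corresponding kind exists.} The explicit example of DV has $L=\pi/2$ and the SHU has $L=\pi$. We treat these two models separately and exactly.

Several of our tools come from earlier work. Gaussian states regular under a barrier were constructed in Refs.~\cite{BGG,HVW,DV}, and the squeezing variable of Sec.~\ref{sec:exist} is that of Ref.~\cite{HVW}. The treatment of non-Gaussian states is a version of Hardy's uncertainty principle \cite{Hardy}. The genericity argument is close in spirit to Ref.~\cite{KS}. The link between sampled Weyl functions and the completeness of exponentials, which underlies the thresholds, is familiar in inverse spectral theory \cite{Horvath}.

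\section{Wheeler-DeWitt equation}

In the conventions of Ref.~\cite{DV}, a closed universe with energy density $\rho(a)$ obeys
\beq
\dot a^2=-U(a),\qquad U(a)=a^2\left(1-a^2\rho(a)\right),
\eeq
where a dot is a derivative with respect to conformal time $t$. We assume that $U$ is smooth for $a>0$, has simple zeros at $a_1$ and $a_2$, is negative between them and positive elsewhere, and is $O(a^6)$ at large $a$. The motion has period $2L$, with
\beq
L=\int_{a_1}^{a_2}\frac{da}{\sqrt{-U(a)}} .
\eeq
We take $a=a_1$ at $t=0$.

Each mode of the perturbation has the Hamiltonian
\beq
H_n=\tfrac12\left(z^{-2}p_n^2+z^2\omega_n^2\phi_n^2\right),\qquad \omega_n^2=\lambda_n+m^2a^2 ,
\eeq
where degeneracy labels are suppressed. We consider three fields:
\beq
\begin{array}{lllll}
\text{conformal scalar:}\quad & z=1,\quad & \lambda_n=n^2, & n\ge1,\quad & m>0,\\
\text{minimal scalar:} & z=a, & \lambda_n=n^2-1,\quad & n\ge1, & m>0,\\
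\text{gravitons:} & z=a, & \lambda_n=n^2-1, & n\ge3, & m=0.
\end{array}
\eeq
The last line assumes that the matter has no anisotropic stress. In each case $Z=z^2\omega_n$ is a positive, strictly increasing function of $a$. We shall often drop the index $n$.

The Wheeler-DeWitt (WDW) equation is
\beq
\Big[\hbar^2\partial_a^2-U(a)+2\sum_nH_n\Big]\Psi=0 .
\eeq
On each WKB branch we write $\Psi=e^{-S_0(a)/\hbar}\chi(a,\{\phi_n\})$, with $S_0'^2=U$ and $\phi_n=O(\hbar^{1/2})$. At the next order, apart from the usual prefactor, one obtains \cite{LR,HH}
\beq
i\,\partial_t\chi=\sum_nH_n\,\chi ,
\label{schr}
\eeq
where now $\hbar=1$. In the two forbidden regions we keep the branch that decreases away from the turning point. Then Eq.~(\ref{schr}) holds with $t=i\tau$ under the inner barrier and $t=L+i\tau$ under the outer one. The depth $\tau=|\int da/\sqrt U|$ runs from $0$ to some $\tau_m\le\infty$. The function $\chi$ is continuous at the turning points \cite{VV}. This is the approximation used by DV, and all our results are statements about Eq.~(\ref{schr}).

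By a {\it stationary state} we mean a nonzero normalizable solution of Eq.~(\ref{schr}) with two properties. It has period $2L$ in real time, up to a phase, and it remains normalizable at every depth under the outer barrier. If it also remains normalizable under the inner barrier, we call it {\it doubly regular}. The phase enters only the Bohr-Sommerfeld condition for the scale factor.

When we single out one mode, the state space is $L^2(\mathbb R)\otimes{\cal H}'$. The other degrees of freedom, described by ${\cal H}'$, do not couple to this mode. We use only that their propagator is unitary in real time, and that their propagator from depth $\tau$ back to the turning point, which is an ordinary heat flow, is bounded.

We call a barrier {\it deep} if
\beq
I(\tau)\equiv\int_0^\tau z^{-2}d\tau'\int_0^\tau z^2\omega^2d\tau'\to\infty\qquad(\tau\to\tau_m).
\label{deep}
\eeq
The outer barrier is always deep, since $z^2\omega^2\geq{\rm const}\,a^2$ there and $U=O(a^6)$. The inner barrier is deep if, as $a\to0$, $U=O(a^2)$ for the conformal scalar or $U=O(a^{-2})$ for the other two fields. {\it We assume this whenever we discuss doubly regular states.}

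For a Gaussian $e^{-S\phi^2/2}$, Eq.~(\ref{schr}) becomes
\beq
\dot S=i\left(z^2\omega^2-S^2/z^2\right).
\label{riccati}
\eeq
This is solved by $S=-iP/u$, where
\beq
P=z^2\dot u,\qquad \dot P=-z^2\omega^2u .
\label{mode}
\eeq
In real time $|u|^2\,\re S$ is constant, so the condition $\re S>0$ is preserved.

\section{Matching conditions for arbitrary states}
\label{sec:match}

\subsection{Form of a normalizable solution under a deep barrier}

We first find which states at a turning point can be continued through the whole barrier. Consider the Euclidean action
\beq
\int_0^\tau z^2\left(u'^2+\omega^2u^2\right)d\tau'
\label{action}
\eeq
for real $u$ with $u(0)=1$. Let $\mu^D(\tau)$ be its minimum when $u(\tau)=0$, and $\mu^N(\tau)$ its minimum when $u(\tau)$ is free. As $\tau$ grows, $\mu^D$ decreases and $\mu^N$ increases.

The minimizers $u_D$ and $u_N$ solve $(z^2u')'=z^2\omega^2u$. They are positive and decreasing on $[0,\tau)$, and $\mu^{D,N}=-z^2u'_{D,N}$ at the turning point. Their Wronskian gives
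\beq
\mu^D-\mu^N=u_N(\tau)\,|z^2u_D'|(\tau).
\eeq
Since $|z^2u_D'|$ decreases and $\int|u_D'|=1$, the second factor is at most $1/\int z^{-2}$. Since $\mu^N=\int z^2\omega^2u_N$, the first is at most $\mu^N/\int z^2\omega^2$. Therefore
\beq
0\le\mu^D/\mu^N-1\le1/I(\tau),
\eeq
and under a deep barrier $\mu^D$ and $\mu^N$ have a common limit $\mu>0$.

The minimizers converge to a solution with $u>0$ and $u'<0$ on the whole barrier. We call it the regular solution. It gives a Gaussian with $S=-z^2u'/u>0$ everywhere and $S=\mu$ at the turning point. We write $\mu_1$ and $\mu_2$ for the values at $a_1$ and $a_2$. The integrand in (\ref{action}) is at least $2Z|uu'|$, so that
\beq
\mu_2\ge Z(a_2).
\label{lower}
\eeq

Now let ${\cal K}_\tau$ be the one-mode propagator from depth $\tau$ back to the turning point. Its kernel is proportional to $\exp[-\frac12(\alpha\phi^2-2\beta\phi\phi'+\gamma\phi'^2)]$, where the quadratic form is the minimum of (\ref{action}) with $u(0)=\phi$ and $u(\tau)=\phi'$. Hence $\alpha=\mu^D$ and $\alpha-\beta^2/\gamma=\mu^N$. For any $\psi\in L^2$ the function ${\cal K}_\tau\psi$ is entire, and the Schwarz inequality gives
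\beq
\left|({\cal K}_\tau\psi)(\xi+i\eta)\right|\le{\rm const}\,\exp\left(-\tfrac12\mu^N\xi^2+\tfrac12\mu^D\eta^2\right).
\label{kernelbound}
\eeq

For $\re S>0$, let ${\cal C}_S$ be the space of functions $e^{-S\phi^2/2}g(\phi)$ in which $g$ is entire and $|g(\phi)|\le c_\delta e^{\delta|\phi|^2}$ for every $\delta>0$. Letting $\tau\to\tau_m$ in (\ref{kernelbound}), we see that {\it a function lying in the range of ${\cal K}_\tau$ for every $\tau$ belongs to ${\cal C}_\mu$.}

\subsection{Necessity of the matching conditions}

We need two properties of the spaces ${\cal C}_S$.

First, real-time evolution maps ${\cal C}_S$ into ${\cal C}_{S'}$, where $S'$ is obtained from $S$ by Eq.~(\ref{riccati}). Indeed, the propagator of a quadratic Hamiltonian is, up to a phase, a finite product of Fourier transforms and multiplications by $e^{ib\phi^2}$ with $b$ real. The property is obvious for the multiplications. For the Fourier transform it follows from
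\beq
\int e^{-S\phi^2/2-ip\phi}g(\phi)\,d\phi=e^{-p^2/2S}\int e^{-S\phi^2/2}g(\phi-ip/S)\,d\phi .
\eeq

Second, ${\cal C}_S\cap{\cal C}_{S'}=\{0\}$ if $S\ne S'$. Otherwise some $g\not\equiv0$ and $e^{\kappa\phi^2}g$, with $\kappa\neq0$, would both obey the growth bound. On the circle $|\phi|=R$ we would have $\ln|g|\le o(R^2)$ everywhere, and $\ln|g|\le-|\kappa|R^2/2+o(R^2)$ on a third of the circle. The mean of $\ln|g|$ would then tend to $-\infty$, contrary to Jensen's formula.

Suppose now that a state $\chi$ can be continued under the barrier at two turning times $t_1<t_2$. Choose $v\in{\cal H}'$ such that the partial scalar product $\psi=\langle v,\chi(t_1)\rangle\in L^2(\mathbb R)$ is not zero. The Euclidean propagator is a tensor product of bounded operators, so $\psi$ lies in the range of every ${\cal K}_\tau$. Thus $\psi\in{\cal C}_{\mu(t_1)}$, where $\mu(t_1)$ is $\mu_1$ or $\mu_2$ as appropriate.

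Let ${\cal U}\otimes{\cal U}'$ be the propagator from $t_1$ to $t_2$. Then ${\cal U}\psi=\langle{\cal U}'v,\chi(t_2)\rangle$, which belongs to ${\cal C}_{\mu(t_2)}$ for the same reason. By the two properties above, Eq.~(\ref{riccati}) must carry $\mu(t_1)$ into $\mu(t_2)$.

To make this explicit, let the transfer matrices of $(u,P)$ for the expansion and the contraction be
\beq
\begin{pmatrix}A&B\\C&D\end{pmatrix}\qquad{\rm and}\qquad\begin{pmatrix}D&B\\C&A\end{pmatrix},
\eeq
the second following from the first by time reversal. A width $S$ corresponds to the direction $(1,iS)$. A full cycle carries $\mu_2$ into itself if and only if
\beq
G\equiv CD+\mu_2^2AB=0 .
\label{G}
\eeq
The expansion carries $\mu_1$ into $\mu_2$ if and only if
\beq
F_1\equiv C+\mu_1\mu_2B=0,\qquad F_2\equiv\mu_1D-\mu_2A=0 .
\label{F}
\eeq
We note the identity
\beq
G=DF_1-\mu_2BF_2 .
\label{GF}
\eeq

We have shown that {\it a stationary state requires Eq.~(\ref{G}) for every mode, and a doubly regular one requires Eqs.~(\ref{F}) for every mode.} Conversely, when these conditions hold, the product of the regular Gaussians is such a state. No assumption about parametric resonance was needed. Moreover, the argument used only regularity at two turning times, so it also applies to wave functions built from a sequence of different cycles.

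\section{Non-existence of stationary states}

\subsection{Analytic properties of the widths $\mu_1$ and $\mu_2$}
\label{sec:analytic}

Suppose that under a barrier
\beq
\omega^2=V_0(a)+k^2V_1(a),\qquad V_0\ge0,\quad V_1>0,
\label{V}
\eeq
and define $\mu(k)=\lim\mu^D(\tau)$ for $k>0$. We claim that $\mu(k)$ is analytic for $\re k>0$, with
\beq
|\mu(k)|\le{\rm const}\,|k|\,(1+|k|)^2/\re k .
\label{mubound}
\eeq
For complex $k$, the solution that vanishes at depth $\tau$ satisfies
\beq
-\left(z^2\bar uu'\right)(0)=\int_0^\tau z^2\left(|u'|^2+V_0|u|^2\right)+k^2\int_0^\tau z^2V_1|u|^2 .
\eeq
Hence $u(0)\ne0$, and $\mu^D/k$ is analytic with positive real part when $\re k>0$. Such functions form a normal family. They converge for real $k$, and so by Vitali's theorem they converge on the half-plane. Equation~(\ref{mubound}) is Carath\'eodory's inequality for the limit $\mu/k$.

The coefficients $A,B,C,D$ are entire in any parameter that enters $\omega^2$ linearly. We also use the following consequence of Eq.~(\ref{mode}):
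\beq
\omega^2<0\ \text{ for }\ a_1<a<a_2\quad\Longrightarrow\quad A,B,C,D>0 .
\label{positive}
\eeq

\subsection{Generic failure of the matching for every mode}
\label{sec:generic}

Take any model and consider the family $U/\kappa^2$, $\kappa>0$, which has the same turning points. In the original time variable, this change replaces $\omega^2$ by $\kappa^2\omega^2$. The resulting $G(\kappa)$ is analytic for $\re\kappa>0$. For small $\kappa$,
\beq
CD=-\kappa^2\int_0^LZ^2z^{-2}dt+O(\kappa^4),\qquad AB=\int_0^Lz^{-2}dt+O(\kappa^2),
\eeq
while $\mu_2\ge\kappa Z(a_2)$ by Eq.~(\ref{lower}). Since $Z$ increases strictly with $a$,
\beq
G(\kappa)\ge\kappa^2\int_0^L\left[Z(a_2)^2-Z^2\right]z^{-2}dt+O(\kappa^4)>0 .
\label{smallkappa}
\eeq
The zeros of $G(\kappa)$ are therefore isolated. {\it Outside a countable set of values of $\kappa$, not a single mode satisfies Eq.~(\ref{G}).}

For doubly regular states of a scalar field we can instead fix $U$ and vary the mass. Equations~(\ref{F}) imply
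\beq
AF_1+\mu_1BF_2=AC+\mu_1^2BD=0 .
\label{G1}
\eeq
Let $\lambda_n>0$. Under the inner barrier, $\omega^2$ has the form (\ref{V}) with $V_0=\lambda_n(1-a^2/a_1^2)$, $V_1=a^2$ and $k^2=m^2+\lambda_n/a_1^2$. So $AC+\mu_1^2BD$ is analytic in $m^2$ for $m^2>-\lambda_n/a_1^2$. By (\ref{positive}) it is positive near the lower end of this range, and its zeros are isolated. If $\lambda_n=0$, varying $m$ is the same as varying $\kappa$. Thus, {\it for any given $\rho(a)$, no mode satisfies Eqs.~(\ref{F}) unless $m$ belongs to a countable set.}

\subsection{Non-existence for all models below the thresholds}

We now fix both $U$ and $m$, and replace $\lambda_n$ by a complex variable $\lambda=k^2$. The function $zu$ obeys a Schr\"odinger equation with a bounded potential on $[0,L]$. Hence $A,B,C,D$ are $O(|k|e^{L|\im k|})$ for $\re k\ge1$. Together with Eq.~(\ref{mubound}) this gives, on the same half-plane and for some fixed $q$,
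\beq
G=O\left(|k|^qe^{2L|\im k|}\right),\qquad F_{1,2}=O\left(|k|^qe^{L|\im k|}\right).
\label{type}
\eeq

The function $G$ does not vanish identically. For gravitons this follows from Eq.~(\ref{smallkappa}), with $k$ in the role of $\kappa$. For $m>0$, write $\omega^2=m^2(a^2-a_2^2)+(\lambda+m^2a_2^2)$. By Sec.~\ref{sec:analytic}, $G$ is analytic in $\lambda$ off the cut $(-\infty,-m^2a_2^2]$. By (\ref{positive}) it is positive for real $\lambda$ just above $-m^2a_2^2$. Equation~(\ref{GF}) then shows that $F_1$ and $F_2$ cannot both vanish identically.

We apply Carleman's formula (Ref.~\cite{Titchmarsh}, Sec.~3.7). If $f\not\equiv0$ is analytic for $\re w\ge0$, with zeros $r_je^{i\theta_j}$, then
\begin{align}
\sum_{1<r_j<R}\Big(\frac1{r_j}-\frac{r_j}{R^2}\Big)\cos\theta_j={}&\frac1{\pi R}\int_{-\pi/2}^{\pi/2}\ln|f(Re^{i\theta})|\cos\theta\,d\theta\nonumber\\
&+\frac1{2\pi}\int_1^R\Big(\frac1{y^2}-\frac1{R^2}\Big)\ln|f(iy)f(-iy)|\,dy+O(1).
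\end{align}
When $f=O((1+|w|)^qe^{\sigma|\im w|})$, the right side is at most $(\sigma/\pi)\ln R+O(1)$. Every term on the left is nonnegative.

We take $w=k-1$, and let $f$ be $G$ or a nonvanishing $F_j$. A matched mode gives a real zero at $w=n-1+O(1/n)$. The terms $r_j/R^2$ of these zeros add up to $O(1)$. Hence, as $N\to\infty$,
\beq
\sum_{\substack{n\le N\\ G=0}}\frac1n\le\frac{2L}{\pi}\ln N+O(1),\qquad\quad
\sum_{\substack{n\le N\\ F_1=F_2=0}}\frac1n\le\frac{L}{\pi}\ln N+O(1).
\label{density}
\eeq
If all modes were matched, the sums would be $\ln N+O(1)$.

We conclude that {\it there is no stationary state if $L<\pi/2$, and no doubly regular one if $L<\pi$, whatever the equation of state and the mass.} The modes that fail have logarithmic density at least $1-2L/\pi$ and $1-L/\pi$, respectively.

\subsection{Failure of every mode in two models at the thresholds}

The example of Ref.~\cite{DV} is
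\beq
U=Ka^2-C_r+C_F/a^2,\qquad C_F>0,\quad C_r>2\sqrt{KC_F},
\eeq
with $K=1$. We allow any $K>0$, which amounts to adding a $w=-1/3$ component. Here $a^2$ is sinusoidal in $t$ and $L=\pi/(2\sqrt K)$. Consider a mode of the conformal scalar. The solutions $u(t)$ are entire, and Eq.~(\ref{G}) says that the regular outer solution obeys $u(t+2L)={\rm const}\,u(t)$.

As a function of $a$, this solution satisfies
\beq
u''+\left(a^{-1}+O(a^{-3})\right)u'-\left(m^2/K+O(a^{-2})\right)u=0
\eeq
near the irregular singular point $a=\infty$. It is bounded, so it is proportional to the solution $a^{-1/2}e^{-ma/\sqrt K}(1+O(1/a))$. This asymptotic form holds for $|\arg a|<3\pi/2$ (Ref.~\cite{Olver}, Ch.~7, Sec.~2). At large $\im t$, the shift $t\to t+2L$ sends $a$ to $e^{-i\pi}a$. It therefore turns a decaying exponential into a growing one, which is a contradiction. {\it No mode of the conformal scalar satisfies Eq.~(\ref{G}) in this model.}

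The SHU has
\beq
U=Ka^2-\rho_0a^3+|\Lambda|a^4,\qquad\rho_0>2\sqrt{K|\Lambda|},
\eeq
again with $K=1$ in the original version. Now $1/a$ is sinusoidal and $L=\pi/\sqrt K$. For any of the three fields, the mode equation reads
\beq
\big(z^2\sqrt U\,u'\big)'=z^2\omega^2u/\sqrt U ,
\label{heun}
\eeq
with primes denoting $d/da$. Its only singular points are $0$, $a_1$, $a_2$ and $\infty$, and all are regular. Put $d=1$ for the conformal scalar and $d=3$ otherwise.

The regular inner solution is bounded. It is therefore the Frobenius solution $a^\sigma(1+\dots)$ with the larger exponent, which is $\sigma=n/\sqrt K$ for $d=1$ and $\sigma=-1+\sqrt{1+\lambda_n/K}$ for $d=3$. The regular outer solution tends to zero, because $\int z^2\omega^2u\,d\tau\le\mu_2$ while $\int z^2\omega^2d\tau=\infty$. It is therefore the solution $a^{-\Delta}(1+\dots)$ with
\beq
\Delta=d/2+\sqrt{d^2/4+m^2/|\Lambda|}.
\eeq

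Follow $t$ from the inner barrier, along $[0,L]$, into the outer barrier, rounding both corners on the inside. Since $a-a_1\propto t^2$ and $a_2-a\propto(t-L)^2$ near the corners, $a$ passes above both turning points. Equations~(\ref{F}) would thus give a single solution in the upper half $a$-plane that has both Frobenius forms.

Restrict this solution to the negative real axis, where $U$, $z^2$ and $\omega^2$ are positive. Multiplying Eq.~(\ref{heun}) by $\bar u$ and integrating gives
\beq
\int_{-\infty}^0z^2\left(\sqrt U\,|u'|^2+\omega^2|u|^2/\sqrt U\right)da=\Big[z^2\sqrt U\,\bar uu'\Big]_{-\infty}^0 .
\eeq
The boundary term is $O(|a|^{2\sigma+d-1})$ at zero and $O(|a|^{d-2\Delta})$ at infinity. Both vanish, so $u=0$. {\it No mode of any of the three fields satisfies Eqs.~(\ref{F}) in the SHU.}

\section{Existence of stationary states above the thresholds}
\label{sec:exist}

We fix one of the three fields and solve two problems together. In problem I, we are given $L>\pi$ and want a model in which all modes satisfy Eqs.~(\ref{F}). In problem II, we are given $L>\pi/2$ and want all modes to satisfy Eq.~(\ref{G}).

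Shift the origin of time, and let $J=[-\ell,\ell]$ be the expansion phase in problem I, and a full cycle from $a_2$ to $a_2$ in problem II. In both cases $\ell>\pi/2$. Let $\Gamma$ be the contour that descends from $-\ell+i\infty$ to $-\ell$, runs along $J$, and rises to $\ell+i\infty$. Its vertical sides represent the adjacent barriers. A mode is matched when the regular solutions of Eq.~(\ref{riccati}) on the two sides, continued along $J$, agree at $t=0$.

\subsection{A family of nearly static universes}

By a {\it profile} we mean the function $x$ on $\Gamma$ generated by $\dot x^2=-W(x)$. Here $W$ is a smooth potential on the real line with two simple zeros and the same sign pattern as $U$. It has half-period $L$ and equals $1$ at large $|x|$. The $t$-derivatives of $x$ are bounded on $\Gamma$ and continuous at its corners.

We may change $\dot x$ smoothly on a compact subset of the interior of $J$, shifting $x$ by a constant to the right of it. The result is again a profile, with the same $L$, provided that
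\beq
\dot x>0\quad(\text{I}),\qquad\quad\dot x\ \text{is odd and}\ \dot x/t>0\quad(\text{II})
\label{admissible}
\eeq
inside $J$. The new $W$ is read off from $\dot x^2=-W$. In problem II, $W$ is smooth at the inner turning point because a smooth even function of $t$ is a smooth function of $t^2$. We then extend $W$ over the inner barrier, with bounds on $W$ and $W'$ depending only on $\ddot x(0)$.

A profile and a small $\epsilon>0$ define a universe by
\beq
a=a_0\Phi(\epsilon x),\qquad U=\epsilon^2a_0^2\,\Phi'(\epsilon x)^2\,W(x).
\label{model}
\eeq
For the minimal scalar and the gravitons we take $\Phi(\xi)=e^\xi$. For the conformal scalar we take a smooth $\Phi$ with $\Phi'>0$, equal to $\sqrt{1+2\xi}$ near $\xi=0$ and to $e^\xi$ for $|\xi|\ge1$.

The half-period of this universe is $L$. Both barriers are deep, since $U=O(a^2)$. Also $a^2\rho=1+O(\epsilon^2)$ and $a\,d(a^2\rho)/da=O(\epsilon)$, uniformly in $a$. Thus $\rho>0$ and $d\rho/da<0$ everywhere for small $\epsilon$, which gives the weak energy condition.

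We choose $m^2a_0^2=1$ for the conformal scalar and $m^2a_0^2=2$ for the minimal one. The frequencies at $a=a_0$ are then
\beq
k_n=\sqrt{n^2+M},\qquad M=1\ \text{(scalars)},\qquad M=-1\ \text{(gravitons)}.
\eeq

Following Ref.~\cite{HVW}, introduce $r=(Z-S)/(Z+S)$. The condition $\re S>0$ becomes $|r|<1$, and Eq.~(\ref{riccati}) becomes
\beq
dr=-2i\omega r\,dt+(1-r^2)\,\frac{dZ}{2Z}.
\eeq
Write $dZ/2Z=\epsilon\gamma\,g\,dx$, where $\gamma$ is the constant that makes $g=1$ at $x=0$. Explicitly, with $k=k_n$, we have $\gamma=1/(2k^2)$ for the conformal scalar and $\gamma=1+m^2a_0^2/(2k^2)$ otherwise. Setting $r=\epsilon\gamma y$ gives
\beq
\dot y=-2i\omega y+g\,\dot x\left(1-\epsilon^2\gamma^2y^2\right).
\label{y}
\eeq
Where $|\epsilon x|$ is small,
\beq
\omega=k+k^{-1}\Omega,\qquad g=1+k^{-2}\Theta ,
\label{expansion}
\eeq
with $\Omega$ and $\Theta$ smooth functions of $\epsilon x$ and $1/k$. The function $\Phi$ was chosen so that $g\to1$ at large $k$.

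Let $y_-$ and $y_+$ be the solutions that are regular on the left and right sides of $\Gamma$. We must arrange that
\beq
{\cal N}_n\equiv y_-(0)-y_+(0)=0\qquad\text{for all }n .
\label{N}
\eeq
In problem II, symmetry gives $y_+(t)=\overline{y_-(-t)}$, so that ${\cal N}_n$ is imaginary.

Consider first the limit $\epsilon\to0$. Equation~(\ref{expansion}) holds, with $\omega\ge k/2$ and $g\le2$, up to a depth $\tau_\epsilon=c/\epsilon$, for a small constant $c$. On either vertical side,
\beq
y(\tau)=e^{-2\int_\tau^{\tau_\epsilon}\omega}\,y(\tau_\epsilon)-\int_\tau^{\tau_\epsilon}e^{-2\int_\tau^{\tau'}\omega}\,g\,(1-r^2)\,\frac{dx}{d\tau'}\,d\tau' .
\label{side}
\eeq
Since $|r|<1$, we have $|y(\tau_\epsilon)|\le2k^2/\epsilon$. So $y$ is bounded for $\tau\le\tau_\epsilon/2$, uniformly in $n$ and $\epsilon$. By Eq.~(\ref{y}) and $|r|<1$, it is then uniformly bounded on $J$ as well. Hence $r=O(\epsilon)$ in these regions, and dominated convergence gives, for each fixed $n$,
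\beq
{\cal N}_n\to b_n[x]\equiv\int_\Gamma e^{2ik_nt}\,dx\qquad(\epsilon\to0).
\label{limit}
\eeq
Repeated integration by parts shows that $b_n$ decreases faster than any power of $n$.

\subsection{Solution of the linearized conditions}

We now find a profile with $b_n=0$ for all $n$. We write $\hat f(k)=\int f(t)e^{2ikt}dt$ and $\|d\|_s^2=\sum n^{2s}|d_n|^2$. Choose a small $\delta>0$ with $\pi/2+2\delta<\ell$, and put $J_\delta=[-\pi/2-\delta,\pi/2+\delta]$. The construction uses the entire function (Ref.~\cite{GR}, 6.677)
\beq
E(k)=\frac{\sin\big(\pi\sqrt{k^2-M}\big)}{\sqrt{k^2-M}}=\int_{-\pi/2}^{\pi/2}I_0\Big(\sqrt{M(\pi^2-4t^2)}\Big)\,e^{2ikt}\,dt ,
\label{E}
\eeq
which vanishes at every $\pm k_n$.

We first construct a function on $J_\delta$ with prescribed Fourier transform at the points $k_n$. The function ${\cal E}(k)=kE(k)$ and its derivative are bounded on the real axis, and $|{\cal E}'(k_n)|=\pi k_n^2/n^2$ is bounded below. Let $\beta_0$ be smooth, real, even and supported in $[-\delta,\delta]$, with $\hat\beta_0(0)=1$. Define
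\beq
\hat\psi_n(k)=\frac{{\cal E}(k)\,\hat\beta_0(k-k_n)}{{\cal E}'(k_n)\,(k-k_n)},\qquad Rd=2\,\re\sum_nd_n\psi_n .
\eeq
By the Paley-Wiener theorem, $\psi_n$ is supported in $J_\delta$. Also $|\hat\psi_n(k)|\le c_N(1+|k-k_n|)^{-N}$ for every $N$, uniformly in $n$. The Schwarz inequality and the location of the zeros of ${\cal E}$ then give, for every $s\geq0$,
\beq
\|Rd\|_{H^s}\le c_s\|d\|_s,\qquad\widehat{Rd}(k_n)=d_n,\qquad\int Rd\;dt=0 .
\label{R}
\eeq
If $d$ is imaginary, $Rd$ is odd.

Next we need a way of restoring condition (\ref{admissible}) without changing $b_n$. There is an even function $f\geq0$, supported in $[-\pi/2,\pi/2]$, with $f'<0$ on $(0,\pi/2)$ and $\hat f(k_n)=0$. For $M=1$ we take the kernel in Eq.~(\ref{E}).

For $M=-1$ that kernel is $j(t)=J_0(\sqrt{\pi^2-4t^2})$. It is even, decreases strictly on $[-\pi/2,0]$, and has integral $E(0)=0$. We take $f$ to be the solution of $f''=j$ that vanishes for $t\leq-\pi/2$. Then $f'$ is odd, and it is positive on $(-\pi/2,0)$ because it is strictly concave there and vanishes at both ends. Finally $\hat f=-E/(4k^2)$ vanishes at $k_n$ for $n\ge3$.

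Let $\beta_1$ be smooth and even, positive on $(-2\delta,2\delta)$ and zero elsewhere. In problem I set $p=f*\beta_1$, which is positive on $J_\delta$. In problem II set
\beq
p(t)=\int_0^{2\delta}t'\beta_1(t')\left[f(t-t')-f(t+t')\right]dt' ,
\eeq
the convolution of $f$ with $t\beta_1$. This is odd, and the monotonicity of $f$ gives $p/t>0$ on $J_\delta$, including $t=0$. In both cases $p$ is smooth and supported inside $J$, it has the sign required by (\ref{admissible}), and $\hat p(k_n)=0$.

Starting from any profile $x_*$, put
\beq
\dot x_0=\dot x_*-R\,b[x_*]+\alpha\,p\qquad\text{on }J .
\eeq
In problem II the sequence $b[x_*]$ is imaginary, so $\dot x_0$ is odd. For a large enough constant $\alpha$, condition (\ref{admissible}) holds. Thus $x_0$ is a profile, and $b_n[x_0]=0$ for all $n$.

\subsection{Solution of the full matching conditions}

We look for an exact solution of Eq.~(\ref{N}) in the form
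\beq
\dot x=\dot x_0+h,\qquad h=Rd ,
\eeq
with $d$ imaginary in problem II. By Eq.~(\ref{R}), $x=x_0$ outside $J_\delta$. We restrict $d$ to a ball $\|d\|_2\le\varrho$. For small $\varrho$ the function $h$ is small in $C^1$, so (\ref{admissible}) holds. The limit (\ref{limit}) is uniform on this ball, and it reads
\beq
{\cal N}_n-d_n\to0\qquad(\epsilon\to0,\ n\ \text{fixed}).
\label{pointwise}
\eeq

The main estimate is that the nonlinear terms gain one derivative. There is an $\epsilon_0>0$ such that, for every integer $s\ge2$ and all $\epsilon\le\epsilon_0$,
\beq
\|{\cal N}-d\|_{s+1}\le C_s ,
\label{gain}
\eeq
where $C_s$ depends only on $s$ and on a bound for $\|d\|_s$. All the $O$-terms in the following proof are uniform in the same sense.

Equation~(\ref{y}) has a formal solution $\sum_{j\ge1}y_jk^{-j}$. By Eq.~(\ref{expansion}), $2iy_1=\dot x$, and $2iy_{j+1}+\dot y_j$ is a smooth function of $x,\dot x,y_1,\dots,y_{j-1}$. By induction,
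\beq
2i\,y_j[x]=(i/2)^{j-1}x^{(j)}+\text{a smooth function of }x,\dot x,\dots,x^{(j-1)} .
\label{yj}
\eeq
On $J$ we have $x\in H^{s+1}$, so $y_1,\dots,y_s$ are bounded. We compare $y_\pm$ with
\beq
Y=\sum_{j=1}^sy_j[x]\,k^{-j}+y_{s+1}[x_0]\,k^{-s-1} .
\eeq
The difference $v=y_\pm-Y$ obeys
\beq
\dot v=-\left[2i\omega+\epsilon^2\gamma^2g\,\dot x\,(y_\pm+Y)\right]v+{\cal R},
\label{v}
\eeq
where ${\cal R}$ is the amount by which $Y$ fails to solve Eq.~(\ref{y}).

On the vertical sides $x=x_0$ is smooth, and ${\cal R}=O(k^{-s-1})$ for $0\le\tau\le1$. There Eq.~(\ref{v}) reads $dv/d\tau=(2\omega+O(1))v+O(k^{-s-1})$, and $v=O(1)$ at $\tau=1$. Integrating down to the corner, where $Y$ is continuous, we get
\beq
v=O(k^{-s-2})\qquad\text{at }t=\pm\ell .
\label{corner}
\eeq

On $J$, the leading term of ${\cal R}$ is $2i(y_{s+1}[x]-y_{s+1}[x_0])k^{-s}$. By Eq.~(\ref{yj}),
\beq
{\cal R}=k^{-s}\left[(i/2)^sh^{(s)}+w_0+k^{-1}w_1+O(k^{-2})\right].
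\eeq
The functions $w_0$ and $w_1$ do not depend on $k$. The first is bounded in $H^1$ and supported in $J_\delta$, and the second is bounded.

The bracket in Eq.~(\ref{v}) has bounded real part, so Gronwall's inequality gives $v=O(k^{-s})$. In particular $y_\pm=y_1/k+O(k^{-2})$. The integrating factor of Eq.~(\ref{v}), normalized at $t=0$, is therefore $e^{2ikt}[1+\varphi(t)/k+O(k^{-2})]$, with $\varphi$ bounded and independent of $k$. We integrate from the two corners to $t=0$ and subtract, using Eq.~(\ref{corner}):
\beq
{\cal N}_n=\int_Je^{2ik_nt}\left[1+\varphi/k_n+O(k_n^{-2})\right]{\cal R}\,dt+O(k_n^{-s-2}).
\eeq
Now integrate the term $h^{(s)}$ by parts $s$ times, and the term $w_0$ once. There are no boundary terms, and we obtain
\beq
{\cal N}_n=\hat h(k_n)+k_n^{-s-1}\,\hat w_2(k_n)+O(k_n^{-s-2}),
\eeq
with $w_2$ bounded in $L^2(J)$. The frequencies $k_n$ are uniformly separated, so $\sum|\hat w_2(k_n)|^2\le{\rm const}\,\|w_2\|_{L^2}^2$ by the Plancherel-P\'olya inequality \cite{Young}. Since $\hat h(k_n)=d_n$, this proves Eq.~(\ref{gain}).

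Consider the map ${\cal T}d=d-{\cal N}$ on the ball $\|d\|_2\le\varrho$. In problem II it preserves imaginary sequences. Each of its components is continuous in $d$. By Eq.~(\ref{gain}) with $s=2$, its image is bounded in the norm $\|\cdot\|_3$, uniformly in $\epsilon$. It is therefore continuous and compact in the norm $\|\cdot\|_2$. Combining the same bound with Eq.~(\ref{pointwise}) gives $\sup\|{\cal T}d\|_2\to0$ as $\epsilon\to0$.

For small $\epsilon$, then, ${\cal T}$ maps the ball into itself. By Schauder's theorem it has a fixed point, at which ${\cal N}_n=0$ for all $n$. At this point Eq.~(\ref{gain}) says that $\|d\|_{s+1}$ is finite whenever $\|d\|_s$ is. Hence $h$, and with it $U$, is infinitely differentiable.

There remains the Bohr-Sommerfeld condition on $Q=\int_{a_1}^{a_2}\sqrt{-U}\,da$ \cite{DV}. The rescaling $a_0\to\zeta a_0$, $m\to m/\zeta$ preserves $L$ and all the matching conditions, and it multiplies $Q$ by $\zeta^2$. So this condition can be met too, with a universe as large as we like.

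We have proved that, {\it for each of the three fields, there is a smooth model with a stationary state for every $L>\pi/2$, and one with a doubly regular state for every $L>\pi$.} These models obey the weak energy condition at all radii. They are free of parametric resonance in that field, since the Gaussian of every mode returns to itself after each cycle.

\section{Conclusions}

We have studied stationary states of an oscillating closed universe in the semiclassical approximation to the WDW equation. Giving up the Gaussian ansatz does not help: any normalizable stationary state requires the matching conditions of Damour and Vilenkin, mode by mode. These conditions generically fail for every mode. The failure does not depend on the presence of a massive scalar, since the gravitons already produce it.

The obstruction is nevertheless not universal, and its range is set by the period. On the three-sphere, light reaches the antipode in conformal time $\pi$. If a whole cycle is shorter than this, no equation of state admits a stationary state. If the expansion phase is shorter than this, none admits a state regular under both barriers. For any longer duration such states exist in suitable models, although by Sec.~\ref{sec:generic} a generic rescaling of $U$ removes them.

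Several questions remain. Exactly at the thresholds, we have settled the example of Ref.~\cite{DV} and the SHU, but not general models. Our construction matches one field at a time, and we do not know the threshold for several fields together. When the inner barrier is not deep, only our results on the outer condition apply.

Finally, we have made no claim about the exact WDW equation. A loss of normalizability under the barrier has been interpreted as catastrophic particle production \cite{Rubakov}, and alternatively as domination by highly excited branches whose back-reaction cannot be neglected \cite{HVW}. Our results determine when it can be avoided. To find what becomes of the universe when it cannot, one must include that back-reaction.

\begin{thebibliography}{99}

\bibitem{Dabrowski} M.~P.~D\c{a}browski, Annals Phys. {\bf 248}, 199 (1996).

\bibitem{SHU} P.~W.~Graham, B.~Horn, S.~Kachru, S.~Rajendran and G.~Torroba, ``A simple harmonic universe,'' JHEP {\bf 02}, 029 (2014), arXiv:1109.0282.

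\bibitem{Graham2} P.~W.~Graham, B.~Horn, S.~Rajendran and G.~Torroba, ``Exploring eternal stability with the simple harmonic universe,'' arXiv:1405.0282.

\bibitem{DL} M.~P.~D\c{a}browski and A.~L.~Larsen, Phys. Rev. D {\bf 52}, 3424 (1995).

\bibitem{MV1} A.~T.~Mithani and A.~Vilenkin, ``Collapse of simple harmonic universe,'' JCAP {\bf 01}, 028 (2012), arXiv:1110.4096.

\bibitem{MV2} A.~T.~Mithani and A.~Vilenkin, arXiv:1407.5361.

\bibitem{Labrana} P.~Labra\~na and P.~Medero, ``Creation of an expanding universe from an oscillating state in quantum cosmology,'' arXiv:2612.05936.

\bibitem{DV} T.~Damour and A.~Vilenkin, ``Quantum instability of an oscillating universe,'' arXiv:1907.04029.

\bibitem{BGG} M.~Bouhmadi-L\'opez, L.~J.~Garay and P.~F.~Gonz\'alez-D\'{\i}az, Phys. Rev. D {\bf 66}, 083504 (2002).

\bibitem{HVW} J.~Hong, A.~Vilenkin and S.~Winitzki, ``Particle creation in a tunneling universe,'' arXiv:gr-qc/0210034; ``Creation of massive particles in a tunneling universe,'' arXiv:gr-qc/0305025.

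\bibitem{Hardy} G.~H.~Hardy, J. London Math. Soc. {\bf 8}, 227 (1933).

\bibitem{KS} R.~Killip and R.~Sims, ``Absence of reflection as a function of the coupling constant,'' arXiv:math-ph/0601033.

\bibitem{Horvath} M.~Horv\'ath, ``Inverse spectral problems and closed exponential systems,'' Ann. of Math. {\bf 162}, 885 (2005).

\bibitem{LR} V.~G.~Lapchinsky and V.~A.~Rubakov, Acta Phys. Polon. B {\bf 10}, 1041 (1979).

\bibitem{HH} J.~J.~Halliwell and S.~W.~Hawking, Phys. Rev. D {\bf 31}, 1777 (1985).

\bibitem{VV} T.~Vachaspati and A.~Vilenkin, Phys. Rev. D {\bf 37}, 898 (1988).

\bibitem{Titchmarsh} E.~C.~Titchmarsh, {\it The Theory of Functions}, 2nd ed. (Oxford University Press, 1939).

\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974).

\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, {\it Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007).

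\bibitem{Young} R.~M.~Young, {\it An Introduction to Nonharmonic Fourier Series} (Academic Press, 1980), Ch.~2.

\bibitem{Rubakov} V.~A.~Rubakov, Phys. Lett. B {\bf 148}, 280 (1984).

\end{thebibliography}

\end{document}
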